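# The Dirichlet domain of the fractional Laplacian on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels and Grubb determined the space of solutions of $(-\Delta)^au=f\in H^s_q$ in $\Omega$, $u=0$ outside $\Omega$, when $\partial\Omega$ is $C^{1+\tau}$ with $\tau>s+2a$. We determine this space on every bounded open set when $s\ge0$ and $s+2a\le1$. It is the torsion function times an explicit weighted Sobolev space. The condition $s+2a\le1$ is the best one independent of $q$. The same formula holds on Lipschitz domains in a larger range, and it gives the $L_q$-domain on $C^1$ domains for all $a$ and $q$. The main tool is a first-order boundary Harnack principle for arbitrary open sets, which we derive from a new monotonicity formula.

## 1. Introduction

Let $n\ge2$, $0<a<1$, and let $P=(-\Delta)^a$, with kernel $c_{n,a}|z|^{-n-2a}$. All functions are real. For an open set $\Omega$, let $\widetilde H^a(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^a(\mathbb R^n)$, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$.

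For bounded $\Omega$ and $f\in L_2$, let $G_\Omega f\in\widetilde H^a(\Omega)$ be the solution of $Pu=f$ in $\Omega$. The operator $G_\Omega$ is dominated by the Riesz potential $I_{2a}$, so it extends to $L_1(\Omega)$. The *Dirichlet domain* is
$$D_{s,q}(\Omega)=\{G_\Omega f: f\in H^s_q(\mathbb R^n)\},$$
with the quotient norm. For $s=0$ it is the domain of the generator of the killed stable process in $L_q(\Omega)$. The problem is to describe this space.

### Previous results

- Grubb [G1] identified $D_{s,q}$ with a transmission space, modelled on $d^a$, for smooth $\Omega$. Abels and Grubb [AG] extended this to $C^{1+\tau}$ domains with $\tau>s+2a$. The recent structure theory [G2] assumes the same smoothness for the Dirichlet problem.
- Hölder estimates for $u/d^a$ in $C^{1+\tau}$ domains are due to Ros-Oton and Serra [RS1, RS2] and to Abatangelo and Ros-Oton [AR].
- On Lipschitz domains, Borthagaray and Nochetto [BN] and Colombo, Fernández-Real and Ros-Oton [CFR] proved $L_2$-Sobolev regularity below the order $a+\frac12$. Ma and Yang [MY] found the optimal range of unweighted $W^{t,p}$ estimates. These results stop where the solution leaves the ordinary Sobolev spaces.
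- Ratios of positive solutions are Hölder continuous in Lipschitz domains, with a small exponent depending on the domain (Bogdan [B]). In arbitrary open sets they are bounded and have boundary limits (Bogdan, Kulczycki and Kwaśnicki [BKK]).

### New results

We replace $d^a$ by the torsion function $\phi_\Omega=G_\Omega1$. Put
$$w_\Omega(x,r)=1+c_{n,a}\int\frac{\phi_\Omega(z)\,dz}{(r^2+|x-z|^2)^{n/2+a}} .\tag{1}$$
Let $S_j$, $j\ge0$, be the usual smooth Fourier cutoffs, equal to $1$ for $|\xi|\le2^j$ and to $0$ for $|\xi|\ge2^{j+1}$. Let $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. For a weight $w$, let $\mathcal H^s_q(w)$ be the space of $v\in L_q(\mathbb R^n)$ with
$$\|v\|_{\mathcal H^s_q(w)}=\Big\|\Big(\sum_{j\ge0}\big|2^{js}w(\cdot,2^{-j})\Delta_jv\big|^2\Big)^{1/2}\Big\|_q<\infty .$$
This is a 2-microlocal space in the sense of [K]. In a smooth domain, $r^{2a}w_\Omega(x,r)\approx(d(x)+r)^a$ for $x\in\Omega$ and $r\le1$. There the norm measures $s+2a$ derivatives with weight $d^a$.

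Say that $\partial\Omega$ has *codimension at least* $\nu\in(0,1]$ if
$$|\{z\in B(x,R):d(z)<r\}|\le C(r/R)^\nu R^n\qquad(x\in\mathbb R^n,\ 0<r\le R\le1).$$
Lipschitz domains, with or without Lipschitz cracks, have $\nu=1$.

**Theorem 1.** *Let $\Omega$ be bounded and open, $1<q<\infty$, $0\le s<1$ and $t=s+2a$. Then*
$$D_{s,q}(\Omega)=\phi_\Omega\cdot\mathcal H^s_q(w_\Omega),\tag{2}$$
*with equivalent quotient norms, in each of the following cases:*

*(i) $\Omega$ is arbitrary and $t\le1$. The constants depend on $\Omega$ only through its diameter.*

*(ii) $\partial\Omega$ has codimension at least $\nu$, and $t<1+\nu/q$.*

*(iii) $\Omega$ is a $C^1$ domain and $t<\min\{2,\,1+a+1/q\}$.*

For $s=0$ this identifies the $L_q$-domain on every bounded open set if $a\le\frac12$, and on every bounded $C^1$ domain for all $a$ and $q$. The Hölder version is stated entirely on $\Omega$.

**Theorem 2.** *Let $\Omega$ be any bounded open set and $0<s<1-2a$. Then $u=G_\Omega f$ for some $f\in C^s(\overline\Omega)$ if and only if $u=\phi_\Omega v$, where $v$ is bounded on $\Omega$ and*
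$$|v(x)-v(x')|\le C\,\frac{|x-x'|^s}{w_\Omega(x,|x-x'|)}\qquad(x,x'\in\Omega).$$
*In particular, $f\in C^s(\overline\Omega)$ implies $u/\phi_\Omega\in C^s(\overline\Omega)$.*

Both theorems rest on a local estimate. Call $u$ a *solution in a ball $B$ with constant $\lambda$* if $Pu=\lambda$ in $\Omega\cap B$, if $\chi u\in\widetilde H^a(\Omega)$ for all $\chi\in C_c^\infty(B)$, and if
$$[u](x,r):=|\lambda|+c_{n,a}\int\frac{|u(z)|\,dz}{(r^2+|x-z|^2)^{n/2+a}}<\infty .$$
Call it *positive* if $u\ge0$ on $\mathbb R^n$, $u\not\equiv0$ and $\lambda\ge0$. Thus $w_\Omega=[\phi_\Omega]$.

**Theorem 3.** *Let $\Omega$ be any open set. Let $u_1,u_2$ be solutions in $B(x_0,R)$, with $u_2$ positive, and let $v=u_1/u_2$. For $x,x'\in\Omega\cap B(x_0,R/2)$ and $r=|x-x'|$,*
$$|v(x)|\le C\frac{[u_1](x_0,R)}{[u_2](x_0,R)},\qquad |v(x)-v(x')|\le C\Big(\frac rR\Big)^{1-2a}\frac{[u_1](x_0,R)}{[u_2](x,r)},$$
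*where $C=C(n,a)$.*

The first bound is essentially that of [BKK]; the second is new. For $a<\frac12$ it gives $v\in C^{1-2a}$, uniformly over all open sets. Letting $x'\to x$ gives, for every $a$,
$$u_2\,|\nabla(u_1/u_2)|\le CR^{2a-1}[u_1](x_0,R).$$

**Theorem 4 (sharpness).** *Let $0\le s<1$, $1<q<\infty$ and $t=s+2a$.*

*(a) If $t>1+2a/q$, then (2) fails for some bounded open set. Hence (2) holds for all bounded open sets and all $q$ if and only if $t\le1$.*

*(b) If $a>\frac12$ and $t>1+1/q$, then (2) fails for $B(0,1)\setminus\{x_1=0\}$. Hence for $\nu=1$ and $a>\frac12$ the threshold in (ii) cannot be raised.*

Unlike [AG], we treat only $(-\Delta)^a$ and $s<1$. We do not know whether (ii) is optimal within the class of Lipschitz domains.

**Sources of ideas.** Obtaining Lipschitz bounds from a two-phase monotonicity formula goes back to Alt, Caffarelli and Friedman [ACF]. Division by the torsion function is a Doob transform, familiar from landscape theory [FM]. Lemma 6 is in the spirit of De Silva and Savin [DS]. Section 5 uses Bony's paraproduct. Standard facts on Littlewood–Paley theory and capacities can be found in [RuS] and [AH].

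## 2. A monotonicity formula

Write $X=(x,y)\in\mathbb R^{n+1}$, $dm=|y|^{1-2a}dX$ and $L=\operatorname{div}(|y|^{1-2a}\nabla)$. Let $\mathcal B_r$ denote a ball in $\mathbb R^{n+1}$ centred on $\{y=0\}$. All functions on $\mathbb R^{n+1}$ are even in $y$.

A *subsolution* is a nonnegative $W\in H^1_{loc}(m)$ with $LW\ge0$ weakly. Subsolutions satisfy Caccioppoli's inequality and, by [FKS], on every ball $\mathcal B$,
$$\sup_{\frac12\mathcal B}W\le \frac C{m(\mathcal B)}\int_{\mathcal B}W\,dm .\tag{3}$$

Let $\|\cdot\|$ be the $L_2$ norm for the probability measure $\omega=c\,|y|^{1-2a}dS$ on the unit sphere. With the same $c$, put $\mathcal D(h)=c\int_{\mathcal B_1}|\nabla h|^2dm$. Let $A(W,r)=\|W(r\,\cdot)\|$.

Even functions on the sphere have orthogonal expansions $h=\sum_kh_k$, where $h_k$ is an even $L$-harmonic homogeneous polynomial of degree $k$. Indeed, the map $p\mapsto|y|^{2a-1}L((1-|X|^2)p)$ is injective, hence bijective, on even polynomials of bounded degree. So every even polynomial agrees on the sphere with an $L$-harmonic one. Orthogonality follows from Green's formula. Note that $h_0$ is constant and $h_1$ is linear in $x$.

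**Lemma 5.** *Assume $n\ge1+2a$.*

*(a) If $h\in H^1(\mathcal B_1,m)$ and $\|h^+\|=\|h^-\|=1$, then $\mathcal D(h)\ge2+\frac13\mathcal D(h')$, where $h'=h-h_0-h_1-h_2$.*

*(b) If $W_1,W_2$ are subsolutions with $W_1W_2=0$, then $r^{-2}A(W_1,r)A(W_2,r)$ is nondecreasing in $r$.*

*Proof.* (a) Green's formula and Bessel's inequality give
$$\mathcal D(h)=\|h_1\|^2+2\|h_2\|^2+\mathcal D(h'),\qquad \mathcal D(h')\ge3\|h'\|^2 .$$
Since $\|h\|^2=2$, it follows that
$$\mathcal D(h)-\tfrac13\mathcal D(h')\ge4-S,\qquad S:=2h_0^2+\|h_1\|^2 .$$
It remains to show that $S\le2$. Put $\ell=2h_0+h_1$. Then
$$S=\int h\ell\,d\omega\le\|\ell^+\|+\|\ell^-\| .$$
The law of $x_1$ under $\omega$ has density proportional to $(1-x_1^2)^{(n-1-2a)/2}$ on $[-1,1]$, which is log-concave. By Prékopa's theorem, $J(c)=\|(h_1+c)^+\|^2$ is log-concave in $c$. Using the symmetry $x\mapsto-x$,
$$\|\ell^+\|\,\|\ell^-\|=\sqrt{J(2h_0)J(-2h_0)}\le J(0)=\tfrac12\|h_1\|^2 .$$
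Therefore $S^2\le\|\ell\|^2+\|h_1\|^2=2S$.

(b) Let $A_i=A(W_i,\cdot)$. Testing $LW_i\ge0$ with $W_i$ times radial cutoffs gives $rA_iA_i'\ge\mathcal D(W_i(r\,\cdot))$ for a.e. $r$. So each $A_i$ is nondecreasing. Where both are positive, apply (a) to $h=W_1(r\,\cdot)/A_1-W_2(r\,\cdot)/A_2$. This gives $r(\log A_1A_2)'\ge\mathcal D(h)\ge2$. ∎

Without the weight and the evenness, the same argument proves the Friedland–Hayman inequality [FH], with no symmetrization.

## 3. The first-order boundary Harnack principle

Let $\Pi_y(z)=\kappa c_{n,a}y^{2a}(y^2+|z|^2)^{-n/2-a}$, with $\kappa$ chosen so that $\int\Pi_y=1$. Let $\widetilde\Pi_y$ be the corresponding probability kernel with $1-a$ in place of $a$. By [CS], $\Pi_y*u$ is $L$-harmonic for $y>0$, and
$$y^{1-2a}\partial_y(\Pi_y*u)=-2a\kappa\,\widetilde\Pi_y*Pu .\tag{4}$$

This section applies to two kinds of solutions in a ball $B$:

- solutions for an open set $\Omega$, as defined in Section 1;
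- functions $u\in C_b^\infty$ with $(P+V)u=\lambda$ in $B$, for a fixed potential $0\le V\in C_b^\infty$.

The *extension* of a solution is $U=\Pi_{|y|}*u+\kappa\lambda|y|^{2a}$. In the first case, $U$ is $L$-harmonic against test functions with trace in $\widetilde H^a(\Omega)$. In the second, $y^{1-2a}U_y\to2a\kappa Vu$ on $B$ as $y\downarrow0$.

In both cases, testing with cutoffs times $\min(U^\pm/\varepsilon,1)$ shows that $U^+$ and $U^-$ are subsolutions. The same holds for every linear combination of solutions. For a solution in $B(x,R)$, (3) gives
$$\sup_{\mathcal B_{R/2}}|U|\lesssim R^{2a}[u](x,R),\tag{5}$$
where the balls are centred at $(x,0)$.

Let $\Phi$ be the extension of a positive solution $u_2$ in $B(x,R)$. Then $\Phi(z,y)=\kappa|y|^{2a}[u_2](z,|y|)$. The function $[u_2](z,r)$ decreases in $r$, and it changes by a bounded factor when $r$ doubles or $z$ moves by $r$. With (5), this gives
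$$\Phi\gtrsim(|y|/R)^{2a}\Phi(x,R)\ \text{ in }\mathcal B_R,\qquad \Phi\lesssim\Phi(x,R)\ \text{ in }\mathcal B_{R/2}.\tag{6}$$

**Lemma 6.** *Suppose $U\le1$ in $\mathcal B_R$ and $(U-M\Phi)^+$ is a subsolution there for every $M\ge0$. Then $U\le C\Phi/\Phi(x,R)$ in $\mathcal B_{R/2}$.*

*Proof.* Normalize $R=1$ and $\Phi(x,1)=1$. Put
$$r_k=\tfrac12+2^{-k-1},\qquad W_k=(U-M(1-2^{-k})\Phi)^+,\qquad T_k=\sup_{\mathcal B_{r_k}}W_k .$$
In $\mathcal B_{r_k}$ we have $W_{k+1}\le T_k$, and $W_{k+1}=0$ unless $M2^{-k-1}\Phi\le T_k$. By (6), the latter forces $|y|^{2a}\lesssim2^kT_k/M$. This strip has $m$-measure $\lesssim(2^kT_k/M)^\beta$, where $\beta=(1-a)/a$. So (3), on balls of radius $2^{-k-2}$, gives
$$T_{k+1}\le C^{k+1}M^{-\beta}T_k^{1+\beta},\qquad T_0\le1 .$$
For $M=M(n,a)$ large, $T_k\to0$. ∎

For the extension $U$ of a solution in $B(x,R)$, define the excess
$$\operatorname{Ex}(r)=\inf_{c\in\mathbb R}\ \sup_{\mathcal B_r}|U-c\Phi| .$$

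**Lemma 7.** *For $0<r\le R$,*
$$\operatorname{Ex}(r)\lesssim\frac rR\operatorname{Ex}(R),\qquad \operatorname*{osc}_{\mathcal B_{r/2}}\frac U\Phi\lesssim\frac{\operatorname{Ex}(r)}{\Phi(x,r)} .$$

*Proof.* The second bound is Lemma 6, applied to $\pm(U-c\Phi)$.

For the first, subtract a multiple of $\Phi$ and normalize so that $R=1$, $|U|\le1$ and $\Phi(x,1)=1$. We may assume $r\le\frac14$. If $n<1+2a$, add a dummy $x$-variable, so that Lemma 5 applies. Lemma 6 and (6) give $|U|\le C\Phi\le C'$ in $\mathcal B_{1/2}$.

By the intermediate value theorem there is $|c|\le C$ for which $W_\pm=(U-c\Phi)^\pm$ satisfy $A(W_+,2r)=A(W_-,2r)$. By Lemma 5(b), this common value is $\lesssim r$. Since $A(W_\pm,\cdot)$ is nondecreasing, (3) gives $\sup_{\mathcal B_r}W_\pm\lesssim r$. ∎

**Proof of Theorem 3.** Use balls centred at $(x,0)$. By (5), the extension of $u_1$ is $O(R^{2a}[u_1](x_0,R))$ in $\mathcal B_{R/4}$. Lemma 6 gives the first bound, which implies the second when $r\ge R/16$. For $r<R/16$, apply Lemma 7 with radii $4r$ and $R/4$, and use $\Phi(x,4r)\approx r^{2a}[u_2](x,r)$. ∎

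We shall need the following uniqueness statement, for bounded $\Omega$:
$$|u|\le C\phi_\Omega\ \text{ and }\ Pu=f\in L_1(\Omega)\text{ in }\Omega\quad\Longrightarrow\quad u=G_\Omega f.\tag{7}$$
To prove it, exhaust $\Omega$ by smooth sets $\Omega_k\Subset\Omega$, with Poisson operators $H_k$. In $\Omega_k$ we have $u=G_{\Omega_k}f+H_ku$, and $|H_ku|\le CH_k\phi_\Omega=C(\phi_\Omega-G_{\Omega_k}1)\to0$.

**Proof of Theorem 2.** Let $f\in C^s$ and $v=G_\Omega f/\phi_\Omega$, so that $|v|\le\|f\|_\infty$. Fix $x,x'\in\Omega$ and put $r=|x-x'|$. Subtracting a constant from $f$ and $v$, assume $f(x)=0$. Split $f$ into its part in $B(x,4r)$ and its parts $f_R$ in the annuli $R\le|z-x|<2R$, for $R=4r,8r,\dots$

The first part is bounded by $Cr^s1_{B(x,4r)}$. By the first bound in Theorem 3, applied to $G_\Omega1_{B(x,4r)}$, it contributes $O(r^s/w_\Omega(x,r))$ to $v(x)$ and to $v(x')$.

Each $G_\Omega f_R$ is a solution in $B(x,R)$ with $[G_\Omega f_R](x,R)\lesssim R^s$. It contributes $O((r/R)^{1-2a}R^s/w_\Omega(x,r))$ to $v(x)-v(x')$. The sum over $R$ has the required size because $s<1-2a$.

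Conversely, let $v$ satisfy the stated condition. In $\Omega$,
$$f(x):=P(\phi_\Omega v)(x)=v(x)+c_{n,a}\int\frac{(v(x)-v(z))\phi_\Omega(z)}{|x-z|^{n+2a}}dz .$$
The shell $|x-z|\approx R$ contributes $O(R^s)$ to the absolute integral. So the region $|x-z|<4r$ contributes $O(r^s)$ to the integrals for $f(x)$ and $f(x')$.

In the remaining region, replacing $v(x')$ by $v(x)$ costs $O(|v(x)-v(x')|\,w_\Omega(x,r))=O(r^s)$. Replacing the kernel at $x'$ by the kernel at $x$ costs $\sum_RO(R^sr/R)=O(r^s)$. Hence $f\in C^s$, and (7) finishes the proof. ∎

## 4. Replacing the set by a potential

In Sections 4–7 we assume the hypotheses of Theorem 1.

The distribution $\mu_\Omega=1-P\phi_\Omega$ is a nonnegative measure, since $P\phi_\Omega$ is $1_\Omega$ minus its balayage onto the complement. It vanishes in $\Omega$. Outside $\overline\Omega$ it has density $1+c_{n,a}\int\phi_\Omega(z)|x-z|^{-n-2a}dz$.

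Fix $0<\delta<1$ and put
$$\phi=\Pi_\delta*\phi_\Omega+\kappa\delta^{2a},\qquad \mu=1-P\phi=\Pi_\delta*\mu_\Omega,\qquad V=\mu/\phi,\qquad d_\delta=d+\delta .$$
**All constants below are independent of $\delta$.**

The functions $\phi,\mu,V$ lie in $C_b^\infty$ and have positive infima, and $(P+V)\phi=1$. The operator $G=(P+V)^{-1}$ is positive and dominated by $I_{2a}$. It preserves $C_b^\infty$ and $H_q^\infty=\bigcap_kH^k_q$.

Define $w$ from $\phi$ as in (1), and let $\Phi=\kappa|y|^{2a}w$ be the extension of $\phi$. By (4),
$$y^{1-2a}\partial_y\Phi=2a\kappa\,\widetilde\Pi_y*\mu\ge0 .\tag{8}$$
Thus $w(x,r)$ decreases and $r^{2a}w(x,r)$ increases in $r$. Comparing at the scale $r+|x-z|$ gives
$$w(z,r)\lesssim w(x,r)\,(1+|x-z|/r)^{2a}.\tag{9}$$
The same facts hold for $w_\Omega$. In particular $\phi=\kappa\delta^{2a}w_\Omega(\cdot,\delta)\ge\phi_\Omega$, so $w\ge w_\Omega$.

**Notation.** Write $w_j=w(\cdot,2^{-j})$. For a kernel $\psi$, write $\psi_j=2^{jn}\psi(2^j\cdot)$. With $\langle z\rangle=(1+|z|^2)^{1/2}$, fix
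$$N=2n+10,\qquad \zeta=\langle\cdot\rangle^{-N},\qquad \eta=\langle\cdot\rangle^{-n-4},\qquad \eta'=\langle\cdot\rangle^{-n-2}.$$
Let $\mathcal M$ be the uncentred maximal operator, $\mathcal M_pf=(\mathcal M|f|^p)^{1/p}$, and let $\operatorname{avg}$ denote Lebesgue averages.

Choose nonnegative $\theta,\theta'\in C_c^\infty$ of integral one, with $\operatorname{supp}\theta\subset B(0,1)$, $\theta(0)>0$, and $\theta'>0$ on $\overline{B(0,2)}$. Then
$$c\langle z\rangle^{-n-2a}-C\theta'(z)\le-P\theta(z)\le C\langle z\rangle^{-n-2a}.$$
Since $\theta_j*\mu=1-2^{2aj}(P\theta)_j*\phi$, we obtain
$$2^{2aj}\theta'_j*\phi+\theta_j*\mu\approx w_j .\tag{10}$$
In particular $\mu(B(x,r))\lesssim r^nw(x,r)$, and likewise for $\mu_\Omega$ and $w_\Omega$. Consequently
$$2^{2aj}\eta_j*\phi+\eta_j*\mu\lesssim w_j,\qquad \eta_j'*(\mu/w_j)\lesssim1 .\tag{11}$$

### Improved decay

For $r\le R\le1$ define
$$\gamma(x,r,R)=\begin{cases}\big((r/R)^a\,w(x,r)/w(x,R)\big)^\varepsilon&\text{in case (i)},\\ \big((r+d_\delta(x))/R\big)^b&\text{in cases (ii) and (iii)}.\end{cases}$$
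Here $\varepsilon>0$ is small, $b=0$ in case (ii), and $b\in(0,a)$ is close to $a$ in case (iii). We have $\gamma(x,R,R)\ge1$. Doubling $r$ or $R$ changes $\gamma$ by a factor at most $2$.

**Lemma 8.** *We have $\Phi(x,r)\lesssim\gamma\,\Phi(x,R)$. For every solution of $(P+V)u=\lambda$ in $B(x,R)$ we have $\operatorname{Ex}(r)\lesssim\gamma\,\frac rR\operatorname{Ex}(R)$.*

*Proof.* Case (ii) follows from (8) and Lemma 7.

*Case (i).* Here $a\le\frac12$, so $n\ge1+2a$. Since $\gamma=((R/r)^a\Phi(x,r)/\Phi(x,R))^\varepsilon$, the first bound is clear. Put
$$Y(\rho)=\frac{\mu(B(x,\rho/2))}{\rho^nw(x,\rho)}\lesssim1 .$$
We claim that for each $\tau>0$ there is $c(\tau)>0$ with the following property. If $U$ extends a solution, $A_\pm=A(U^\pm,\cdot)$ are positive at $\rho$, and $Y(\rho)\ge\tau$, then
$$\rho(\log A_+A_-)'(\rho)\ge2+c(\tau).\tag{12}$$

Rescale to $x=0$, $\rho=1$, and multiply $\Phi,\phi,\mu$ by a constant so that $\Phi(0,1)=1$. Let $h=U^+/A_+-U^-/A_-$. By Green's formula, the left side of (12) equals $\mathcal D(h)+c'\int_{B(0,1)}Vh^2dx$ with $c'>0$.

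Suppose this quantity tends to $2$ along a sequence of such configurations. By Lemma 5(a), $\int Vh^2\to0$, and a subsequence of $h$ converges in $H^1(m)$ to a nonzero $L$-harmonic polynomial $p$ of degree at most $2$. Since $y^2$ is not $L$-harmonic, $p(\cdot,0)\not\equiv0$.

On $B(0,\frac34)$ the measures $\mu=V\phi$ have bounded mass. They are also bounded in $H^{-a}$ there, by Caccioppoli's inequality for $\Phi$. For $\chi\in C_c^\infty(B(0,\frac34))$,
$$\int\chi p^2d\mu=\int\chi p\,(p-h)\,d\mu+\int\chi p\,hV\phi\,dx\longrightarrow0 .$$
The first term tends to zero by the trace theorem. The second is $O((\int Vh^2)^{1/2})$ by Cauchy–Schwarz.

So any weak limit of $\mu$ on $B(0,\frac34)$ has locally finite energy and is carried by $\{p(\cdot,0)=0\}$. This set has locally finite $(n-1)$-dimensional measure. It therefore has zero $H^a$-capacity, because $a\le\frac12$. Hence the limit vanishes, which contradicts $Y\ge\tau$. This proves (12).

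Next, (8) gives $\rho\,\partial_\rho\log\Phi(x,\rho)\lesssim\sum_{k\ge0}2^{-(2-2a)k}Y(2^k\rho)$. Hence
$$\log\frac{\Phi(x,R)}{\Phi(x,r)}\lesssim1+\int_r^RY(\rho)\frac{d\rho}\rho .$$
If $\gamma\ge1$, Lemma 7 suffices. Otherwise the left side is at least $a\log(R/r)$. Then, for some $\tau=\tau(n,a)$, we have $Y\ge\tau$ on a subset of $[r,R]$ of logarithmic measure at least $c\log(R/r)-C$.

Inserting (12) in the proof of Lemma 7 gives $\operatorname{Ex}(r)\lesssim(r/R)^{1+c_1}\operatorname{Ex}(R)$ with $c_1=c_1(n,a)>0$. Since $\gamma\ge(r/R)^{a\varepsilon}$, this suffices for small $\varepsilon$.

*Case (iii).* We use the known expansion at a flat slit (see [JN]). If $W\in H^1(m)$ is even and bounded in $\mathcal B_{1/2}$, vanishes on $\{y=0,\ x_n\le0\}$, and is $L$-harmonic elsewhere, then
$$W=\alpha\,\big(x_n+\sqrt{x_n^2+y^2}\big)^a+O(|X|^{1+a}).\tag{13}$$
Both $|\alpha|$ and the implied constant are at most $C\sup|W|$.

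We claim that there are $\vartheta,\varepsilon_0\in(0,1)$ such that, whenever $R\le\varepsilon_0$ and $d_\delta(x)\le\varepsilon_0R$,
$$\operatorname{Ex}(\vartheta R)\le\vartheta^{1+b}\operatorname{Ex}(R),\qquad \Phi(x,\vartheta R)\le\vartheta^b\Phi(x,R).$$
The lemma follows by iterating this down to the scale $\max(r,d_\delta/\varepsilon_0)$, and using Lemma 7 and (8) at the remaining scales.

Fix a small $\vartheta$, and suppose the claim fails along a sequence with $R\to0$ and $d_\delta(x)/R\to0$. Rescale and rotate so that $R=1$ and $\Omega$ converges locally to $\{x_n>0\}$. Subtract a multiple of $\Phi$ from $U$, and normalize so that $\sup_{\mathcal B_1}|U|=\operatorname{Ex}(1)\le1$ and $\Phi(0,1)=1$; we take $\operatorname{Ex}(1)=1$ unless it is zero. Then $|U|\le C\Phi\le C'$ in $\mathcal B_{1/2}$. By Caccioppoli's inequality, subsequences of $U,\Phi$ converge there weakly in $H^1(m)$, strongly in $L_2(m)$, and locally uniformly off $\{y=0\}$.

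In the original variables, for $z\in B(x,R)$ and fixed $\tau>0$, the tail of $\Pi_\delta$ gives
$$\phi(z)\le C_\tau(\delta/R)^{2a}\Phi(x,R)\quad\text{if }\operatorname{dist}(z,\Omega)\ge\tau R,$$
$$\mu(z)\le C_\tau(\delta/R)^{2a}w(x,R)\quad\text{if }\operatorname{dist}(z,\Omega^c)\ge\tau R.$$
After normalization, $|u|\le C\phi$ and $|Vu|\le C\mu$. Hence both limits satisfy (13), with coefficients $|\alpha_U|\le C\alpha_\Phi$.

Cancel the leading terms with a bounded multiple $c\Phi$, and apply (3) to $(U-c\Phi)^\pm$. Far along the sequence we get $\operatorname{Ex}(\vartheta)\le C\vartheta^{1+a}$ and $\Phi(0,\vartheta)\le C\vartheta^a$, with $C=C(n,a)$. For small $\vartheta$ this is a contradiction. ∎

### Two $L_p$ estimates

**Lemma 9.** *Let $1<p<\infty$. Then $\|Gf/\phi\|_p\le p'\|f\|_p$ for $f\in H^\infty_p$. If $f\in C_c^\infty(B)$ with $B=B(x,r)$, then*
$$\|Gf/\phi\|_{L_p(B)}\lesssim\|f\|_p/w(x,r).$$

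*Proof.* Let $v=Gf/\phi$. Then $f=v+\mathcal L_0v$, where
$$\mathcal L_0v(z)=\big(P(\phi v)-vP\phi\big)(z)=c_{n,a}\,\mathrm{p.v.}\!\int\frac{(v(z)-v(z'))\,\phi(z')}{|z-z'|^{n+2a}}dz' .$$
For smooth convex $F$ we have $\mathcal L_0F(v)\le F'(v)\mathcal L_0v$.

Let $\psi=\langle(\cdot-x)/r\rangle^{-n-2a}$, so that $|P\psi|\le C_1r^{-2a}\psi$. Put $\beta=C_1r^{-2a}\|\phi\|_\infty$. Since $P\phi\le1$, for $F\ge0$ we have
$$\int\psi\,\mathcal L_0F(v)=\int F(v)\,(\phi P\psi-\psi P\phi)\ge-(1+\beta)\int\psi F(v).$$
Let $F\to|\cdot|^p$ and use Hölder's inequality. For every $f\in C_b^\infty$ this yields
$$(p-1-\beta)\,\|v\|_{L_p(\psi)}\le p\,\|f\|_{L_p(\psi)} .\tag{14}$$
Letting $r\to\infty$ proves the first assertion.

For the second, let $V'=V+\Lambda r^{-2a}$ and $\phi'=(P+V')^{-1}1\le r^{2a}/\Lambda$. The proof of (14) applies to $V',\phi'$, with $\beta\le C_1/\Lambda$. Fix $\Lambda$ large. The function $u=Gf$ satisfies $(P+V')u=f+\Lambda r^{-2a}u$, so
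$$\|u/\phi'\|_{L_p(\psi)}\lesssim\|f\|_p+r^{-2a}\|I_{2a}|f|\|_{L_p(\psi)}\lesssim\|f\|_p .$$
The extension $\Phi'$ of $\phi'$ is $O(r^{2a})$ in $\mathcal B_{2r}$. Since $V'\ge V$, each $(\Phi'-M\Phi)^+$ is a subsolution. Lemma 6 gives $\phi'\lesssim\phi/w(x,r)$ on $B$. ∎

## 5. A paraproduct estimate

Put $\mathcal H=\mathcal H^s_q(w)$ and
$$\mathcal Lv=(P+V)(\phi v)=P(\phi v)+\mu v .$$
Our goal in Sections 5 and 6 is
$$\|\mathcal Lv\|_{H^s_q}\approx\|v\|_{\mathcal H}\qquad(v\in H_q^\infty).\tag{15}$$

For $j\ge0$, define the smooth oscillation
$$O_jg(x)=\sup\Big\{|\psi_j*g(x)|:\ \int\psi=0,\ \ |\partial^\alpha\psi|\le\zeta\text{ for }|\alpha|\le3\Big\}.$$
It satisfies $O_jg(z)\lesssim\langle2^j(x-z)\rangle^NO_jg(x)$ and $O_{j+1}g\approx O_jg$. For $g\in C_b^\infty$, the usual almost-orthogonality estimate gives
$$O_jg\lesssim\sum_{0\le i\le j}2^{i-j}\,\eta_i*|\Delta_ig|+\sum_{i>j}2^{3(j-i)}\,\eta_j*|\Delta_ig| .\tag{16}$$
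Here one uses $\int\psi=0$ for $i\le j$, and three derivatives of $\psi$ for $i>j$. Put
$$k_j=\frac{2^{2aj}O_j\phi+O_j\mu}{w_j}\lesssim1,\qquad \mathcal E(v)=\|v\|_q+\Big\|\sum_{j\ge0}k_j\,2^{js}w_j\,O_jv\Big\|_q .$$

**Lemma 10.** *For $v\in H^\infty_q$,*
$$\|\mathcal Lv\|_{H^s_q}\lesssim\|v\|_{\mathcal H}+\mathcal E(v),\qquad \|v\|_{\mathcal H}\lesssim\|\mathcal Lv\|_{H^s_q}+\mathcal E(v).$$

*Proof.* Write $\mathcal Lv=F+\sum_{i\ge0}R_i$, where
$$F=\sum_{l\ge3}\big[P(S_{l-3}\phi\,\Delta_lv)+S_{l-3}\mu\,\Delta_lv\big],\qquad R_i=P(\Delta_i\phi\,S_{i+2}v)+\Delta_i\mu\,S_{i+2}v .$$

*The remainder.* If $F_i$ has spectrum in $|\xi|\le C2^i$ and $\alpha\ge0$, then
$$\Big\|\sum F_i\Big\|_{H_q^\alpha}\lesssim\Big\|\sum2^{i\alpha}|F_i|\Big\|_q .\tag{17}$$
The terms $R_i$ with $i\le5$ are $O(\|v\|_q)$ in $H^s_q$. For $i>5$, split $S_{i+2}v=S_{i-3}v+v'$, where $|v'|\lesssim O_iv$. We have $2^{2ai}|\Delta_i\phi|+|\Delta_i\mu|\lesssim k_iw_i$. So (17), with $\alpha=t$ and $\alpha=s$, bounds the total contribution of the terms $v'$ by $\mathcal E(v)$.

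Since $\Delta_i\mu=-P\Delta_i\phi$, the contribution of $S_{i-3}v$ is a commutator. Both functions to which $P$ is applied have spectrum in $|\xi|\approx2^i$. So, for a fixed Schwartz function $K$, the commutator equals
$$2^{2ai}\int K_i(x-z)\big(S_{i-3}v(z)-S_{i-3}v(x)\big)\Delta_i\phi(z)\,dz .$$
As $2^{-i}|\nabla S_{i-3}v|\lesssim O_iv$, this is $O(k_iw_iO_iv)(x)$. Hence $\|\sum R_i\|_{H^s_q}\lesssim\mathcal E(v)$.

*The upper bound.* The $l$-th term of $F$ has spectrum in $2^{l-2}\le|\xi|\le2^{l+2}$. By (11) and Littlewood–Paley theory, $\|F\|_{H^s_q}\lesssim\|v\|_{\mathcal H}$.

*The lower bound.* Fix $x$ and $j\ge8$. Freeze the coefficients at $A=\theta_j'*\phi(x)$ and $B=\theta_j*\mu(x)$. Let $\Psi_j$ be the convolution kernel of $w_j(x)\Delta_j(AP+B)^{-1}$. By (10), $\Psi$ lies in a fixed bounded subset of the Schwartz space. We have
$$w_j(x)\Delta_jv(x)=\Psi_j*F(x)-\sum_{|l-j|\le3}\Psi_j*\big[P((S_{l-3}\phi-A)\Delta_lv)+(S_{l-3}\mu-B)\Delta_lv\big](x).$$
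The difference $S_{l-3}\phi(z)-A$ is the pairing of $\phi$ with a kernel of mean zero. It is therefore $O(\langle2^j(x-z)\rangle^NO_j\phi(x))$. The analogous bound holds for $\mu$. Hence
$$w_j|\Delta_jv|\lesssim\sum_{|l-j|\le1}\mathcal M(\Delta_lF)+k_jw_jO_jv .$$
Multiply by $2^{js}$ and apply the Fefferman–Stein inequality. The terms with $j<8$ are $O(\|v\|_q)$. Thus $\|v\|_{\mathcal H}\lesssim\|F\|_{H^s_q}+\mathcal E(v)$, which completes the proof. ∎

## 6. The error term

We show that $\mathcal E(v)$ is bounded by each side of (15) separately.

Let $Q_i(x)$ be the dyadic cube of side $2^{-i}$ containing $x$. For $g\ge0$ put $g^{[i]}(x)=\inf_{Q_i(x)}g$. Write $\gamma_{ij}(x)=\gamma(x,2^{-j},2^{-i})$.

**Lemma 11.** *Let $v\in H_q^\infty$. The estimate*
$$2^{js}w_jO_jv\lesssim\sum_{i=0}^j2^{(j-i)(t-1)}\gamma_{ij}\,g^{[i]}\qquad(j\ge0)\tag{18}$$
*holds (a) for some $g$ with $\|g\|_q\lesssim\|v\|_{\mathcal H}$, and (b) for some $g$ with $\|g\|_q\lesssim\|\mathcal Lv\|_{H^s_q}$.*

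*Proof.* (a) Let $H=\sup_i2^{is}w_i|\Delta_iv|$ and $g=\mathcal MH$. Then $\eta'_i*H\lesssim g^{[i]}$. Apply (16), and use (9) to move the weights inside the convolutions. For $i\le j$ use $w_j/w_i\lesssim2^{2a(j-i)}\gamma_{ij}$, which is the first bound of Lemma 8. For $i>j$ use $w_j\le w_i$.

(b) Let $f=\mathcal Lv$ and fix $1<p<q$. Put
$$f^\sharp(x)=\sup_{B\ni x}\,r_B^{-s}\big(\operatorname{avg}_B|f-\operatorname{avg}_Bf|^p\big)^{1/p},\qquad g=f^\sharp+\mathcal M_pf+\mathcal Mv,$$
where $r_B$ is the radius of $B$. We have $\|f^\sharp\|_q\lesssim\|f\|_{H^s_q}$. For $s=0$ this is the maximal theorem. For $0<s<1$ it follows from the standard inequality $|f(x)-f(z)|\lesssim|x-z|^s(\mathcal Mh(x)+\mathcal Mh(z))$, with $h=(1-\Delta)^{s/2}f$. Together with Lemma 9, this gives $\|g\|_q\lesssim\|f\|_{H^s_q}$.

Fix $x$. Let $B_i=B(x,2^{-i})$ and $o_j=\inf_c\operatorname{avg}_{B_j}|v-c|$. We first prove (18) with $o_j$ in place of $O_jv(x)$. This is trivial for $j\le4$, so let $J=j-4\ge1$.

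Let $c_i=\operatorname{avg}_{B_i}f$. Choose $\chi_i\in C_c^\infty(B_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $B_{i+1}$. Put $f_i=\chi_i(f-c_i)$. Then $(\operatorname{avg}_{B_i}|f_i|^p)^{1/p}\lesssim2^{-is}g^{[i]}(x)$, and
$$f=(f-f_0)+\sum_{i=0}^{J-1}(f_i-f_{i+1})+f_J .$$
We apply $\phi^{-1}G$ to each term.

The function $f_i-f_{i+1}$ is supported in $B_i$ and constant on $B_{i+2}$. So $u_i=G(f_i-f_{i+1})$ is a solution in $B_{i+2}$. Domination by $I_{2a}$ gives $[u_i](x,2^{-i-2})\lesssim2^{-is}g^{[i]}(x)$. By (5) and Lemmas 7 and 8,
$$w_j\operatorname*{osc}_{B_j}(u_i/\phi)\lesssim2^{(j-i)(2a-1)}\gamma_{ij}\,2^{-is}g^{[i]} .$$

The function $f-f_0$ is constant on $B_1$, and $G(f-f_0)=\phi v-Gf_0$. Thus $[G(f-f_0)](x,\frac12)\lesssim g^{[0]}(x)$, and this term obeys the same bound with $i=0$.

Finally, Lemma 9 gives $w_j\operatorname{avg}_{B_j}|Gf_J/\phi|\lesssim2^{-js}g^{[J]}$. This proves (18) for $o_j$.

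To pass to $O_jv$, decompose the test function over dyadic annuli:
$$O_jv(x)\lesssim\sum_{l=0}^j2^{-(N-n)(j-l)}o_l+2^{-(N-n)j}g^{[0]}(x).$$
We have $2^{js}w_j\le2^{3(j-l)}2^{ls}w_l$ and $\gamma_{il}\le2^{j-l}\gamma_{ij}$. Since $N-n\ge12$, summing over $l$ gives (18). ∎

The next lemma says that $\phi$ and $\mu$ are nearly constant at most locations and scales.

**Lemma 12.** *There is $q_1>q$ such that, for every dyadic cube $Q$ of side $2^{-l}\le1$, the function*
$$Z=\sum_{l\le i\le j}2^{(j-i)(t-1)}\gamma_{ij}k_j$$
*satisfies $\operatorname{avg}_QZ^{q_1}\lesssim1$.*

*Proof in cases (ii) and (iii).* Off $\partial\Omega$ we have $|\nabla\phi_\Omega|\lesssim\phi_\Omega/d$ and $|\nabla\mu_\Omega|\lesssim\mu_\Omega/d$. The second follows from the formula for $\mu_\Omega$. For the first, write $\phi_\Omega$ in $B(x,d/2)\subset\Omega$ as the radial torsion function of that ball plus a positive Poisson integral, and differentiate at the centre.

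Since $|\nabla\Pi_\delta(z)|\lesssim\Pi_\delta(z)/(\delta+|z|)$, splitting the convolution smoothly at distance $d/2$ gives
$$|\nabla\phi|\lesssim\phi/d_\delta,\qquad|\nabla\mu|\lesssim\mu/d_\delta .$$
With (11), this yields $k_j\lesssim(1+2^jd_\delta)^{-1}$.

Take $\nu=1$ in case (iii). By the hypothesis on $t$, we can choose $\alpha$ with
$$\max(0,t-1-b)<\alpha<\min(1-b,\nu/q).$$
Then
$$Z\lesssim\sum_{j\ge l}2^{(j-l)\alpha}(1+2^jd)^{b-1}\lesssim(2^ld)^{-\alpha}.$$
The codimension condition gives the claim for $q<q_1<\nu/\alpha$.

*Proof in case (i).* Fix an integer $h\ge0$. For $j\ge l$ put
$$j'=\max(j-h,l),\qquad\rho_j=(w_j/w_{j'})^{1/2}\ge1,\qquad Z_h=\sum_{j\ge l}k_j\rho_j .$$
We shall prove
$$\operatorname{avg}_QZ_h\lesssim1+h .\tag{19}$$

This suffices. Each $k_j$ is comparable to a constant on every dyadic cube of side $2^{-j}$. So (19) with $h=0$, for all cubes, and the John–Nirenberg lemma bound every moment of $Z_0$ on $Q$. Since $t\le1$, Hölder's inequality gives
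$$Z\le\sum_{h\ge0}2^{-a\varepsilon h}Z_0^{1-2\varepsilon}Z_h^{2\varepsilon}.$$
The claim follows with $q_1=2q$, provided $\varepsilon\le1/(8q)$.

To prove (19), put
$$e_i=w_{i+1}-w_i\approx2^{2ai}\big(\langle\cdot\rangle^{-n-2a-2}\big)_i*\phi,\qquad \sigma_i=\frac1{w_i}-\frac1{w_{i+1}}\approx\frac{e_i}{w_i^2}.$$
Let $\pi_i=e_i\,(\zeta_i*\mu)/w_i$ for $i\ge1$, and $\pi_0=1$. By (10), $e_i+\zeta_i*\mu\gtrsim w_i$. For $i\ge1$ we have $\Delta_i\mu=-P\Delta_i\phi$, and therefore
$$2^{2ai}|\Delta_i\phi|+|\Delta_i\mu|\lesssim\min(e_i,\ \zeta_i*\mu)\lesssim\pi_i,\qquad \eta_i*\pi_i\lesssim e_i .$$
For $i=0$ the left side is $O(1)$. Also $2^{2aj}O_j\phi\lesssim e_j$, so multiplying by $(e_j+\zeta_j*\mu)/w_j\gtrsim1$ gives
$$2^{2aj}O_j\phi\lesssim\frac{e_j}{w_j}\,2^{2aj}O_j\phi+\pi_j .$$
Now apply (16) to $\phi$ on the right side, and to $\mu$. Since $2a\le1$, we get
$$k_j\lesssim\sum_{i\le j}\Big(\frac{2^{i-j}}{w_j}+\sigma_j\Big)\eta_i*\pi_i+\sum_{i>j}2^{3(j-i)}\frac{\eta_j*\pi_i}{w_j}.$$

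Multiply by $\rho_j$ and sum over $j\ge l$. For the first sum we use
$$\rho_j\le\rho_i(w_j/w_i)^{1/2}\quad(l\le i\le j),\qquad \sum_{j\ge i}\Big(\frac{2^{i-j}}{w_j}+\sigma_j\Big)w_j^{1/2}\lesssim w_i^{-1/2},$$
the last bound by telescoping. The terms with $i<l$ or $i=0$ then contribute at most $Cw_l^{-1}(1+\sum_{i<l}e_i)\lesssim1$. Each remaining $i$ contributes at most $C\rho_i(\eta_i*\pi_i)/w_i$.

Next move the weights inside the convolutions, using (9) and the formula for $e_i$. For $i\ge j\ge l$ and $i\ge1$, this gives
$$\frac{\rho_j}{w_j}\,\eta_j*\pi_i\lesssim2^{2a(i-j)}\,\eta'_j*\Big(\frac{\rho_i\pi_i}{w_i}\Big)\lesssim2^{2a(i-j)}\,\eta_j'*(\mu\sigma_i\rho_i).$$
Hence
$$Z_h\lesssim1+\sum_{i\ge j\ge l}2^{j-i}\,\eta'_j*(\mu\sigma_i\rho_i).$$
Finally,
$$\sigma_i\rho_i\le\sigma_i\rho_i^2\le\frac1{w_{i'}}-\frac1{w_{i+1}},\qquad\text{so}\qquad\sum_{i\ge l}\sigma_i\rho_i\le\frac{1+h}{w_l}.$$
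Averaging over $Q$, with centre $x_Q$, gives
$$\operatorname{avg}_QZ_h\lesssim1+(1+h)\,\eta'_l*(\mu/w_l)(x_Q).$$
By (11), this proves (19). ∎

**Proof of (15).** Put $A_i=\sum_{j\ge i}2^{(j-i)(t-1)}\gamma_{ij}k_j$. We claim that
$$\Big\|\sum_iA_ig^{[i]}\Big\|_q\lesssim\|g\|_q .$$
Let $0\le H\in L_{q'}$ and $\tau>0$. Consider the maximal dyadic cubes $Q$ of side at most $1$ with $\inf_Qg>\tau$. By Lemma 12 and Hölder's inequality,
$$\int H\sum_iA_i1_{\{g^{[i]}>\tau\}}\lesssim\sum_Q|Q|\big(\operatorname{avg}_QH^{q_1'}\big)^{1/q_1'}\lesssim\int_{\{g>\tau\}}\mathcal M_{q_1'}H .$$
Integrating in $\tau$ and using $q_1'<q'$ proves the claim.

We also have $\|v\|_q\lesssim\|v\|_{\mathcal H}$, and $\|v\|_q\lesssim\|\mathcal Lv\|_q$ by Lemma 9. With Lemma 11, we conclude that
$$\mathcal E(v)\lesssim\min\big(\|v\|_{\mathcal H},\ \|\mathcal Lv\|_{H^s_q}\big).$$
Lemma 10 now gives (15). ∎

## 7. Proof of Theorem 1

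Write $\mathcal H_\Omega=\mathcal H^s_q(w_\Omega)$ and let $\delta\to0$. Then $\phi\to\phi_\Omega$ boundedly a.e., and $\mu\to0$ locally uniformly in $\Omega$. For each fixed $j$, $w_j\to w_\Omega(\cdot,2^{-j})$ uniformly.

*The inclusion $\subset$.* Let $f\in C_c^\infty(\mathbb R^n)$ and $v_\delta=Gf/\phi$. Then $|v_\delta|\le\|f\|_\infty$. By (15) and $w\ge w_\Omega$, we have $\|v_\delta\|_{\mathcal H_\Omega}\lesssim\|f\|_{H^s_q}$.

A subsequence converges weakly in $L_q$ to a bounded function $v$. Each $\Delta_jv_\delta$ converges pointwise, so Fatou's lemma gives $\|v\|_{\mathcal H_\Omega}\lesssim\|f\|_{H^s_q}$. Passing to the limit in $P(\phi v_\delta)+\mu v_\delta=f$ gives $P(\phi_\Omega v)=f$ in $\Omega$. By (7), $G_\Omega f=\phi_\Omega v$. The case of general $f\in H^s_q$ follows by density and the same weak compactness argument.

*The inclusion $\supset$.* Let $v\in\mathcal H_\Omega$. Then $S_Jv\in H^\infty_q$, and $\|S_Jv\|_{\mathcal H_\Omega}\lesssim\|v\|_{\mathcal H_\Omega}$ by (9) and the maximal theorem. Only finitely many $j$ occur in the norm of $S_Jv$. So (15) gives
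$$\limsup_{\delta\to0}\|\mathcal LS_Jv\|_{H^s_q}\lesssim\|v\|_{\mathcal H_\Omega}.$$
A weak limit $f_J$ of $\mathcal LS_Jv$ equals $P(\phi_\Omega S_Jv)$ in $\Omega$. By (7), $\phi_\Omega S_Jv=G_\Omega f_J$.

Now let $J\to\infty$, and let $f$ be a weak limit of a subsequence of $f_J$. Then $\phi_\Omega v=G_\Omega f$ and $\|f\|_{H^s_q}\lesssim\|v\|_{\mathcal H_\Omega}$.

In case (i), $\Omega$ entered the constants only through $\|\phi_\Omega\|_\infty\lesssim(\operatorname{diam}\Omega)^{2a}$. ∎

## 8. Proof of Theorem 4

(a) The hypothesis says that $(1-s)q'<2a$. Choose a compact Ahlfors regular set $E\subset B(0,\frac12)$ with
$$n-2a<\dim E<n-(1-s)q' .$$
It has zero Lebesgue measure, positive $H^a$-capacity and zero $H^{1-s}_{q'}$-capacity [AH, Chapter 5]. Let $B=B(0,1)$ and $\Omega=B\setminus E$.

The measure $\mu_\Omega|_B$ is carried by $E$, and it is nonzero. Otherwise $\phi_\Omega$ would be smooth and positive in $B$, whereas it vanishes quasi-everywhere on $E$.

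Suppose (2) holds. Since $C_c^\infty\subset\mathcal H^s_q(w_\Omega)$, we have $x_k\phi_\Omega\in D_{s,q}$ for each $k$. So
$$T_k=P(x_k\phi_\Omega)-x_kP\phi_\Omega=-2a\,\partial_k(-\Delta)^{a-1}\phi_\Omega$$
agrees in $\Omega$ with a function in $H^s_q$. Moreover $T_k\in L_{2,loc}$, because $\phi_\Omega\in H^a\cap L_1$ and $2a-1<a$. As $|E|=0$, we get $T_k\in H^s_{q,loc}(B)$.

Since $\sum_k\partial_kT_k=2aP\phi_\Omega$, it follows that $\mu_\Omega|_B\in H_q^{s-1}$. This is impossible for a nonzero positive measure on a set of zero $H^{1-s}_{q'}$-capacity.

(b) Let $u=x_1(1-|x|^2)_+^a$. Then $u\in\widetilde H^a(\Omega)$, and $Pu$ is a multiple of $x_1$ in the unit ball [Dy]. So $u\in D_{s,q}$.

The function $|x_1|^{2a-1}$ is a positive solution in the unit ball. By the first bound in Theorem 3, used in both directions, $\phi_\Omega\approx|x_1|^{2a-1}$ near $0$. Hence $w_\Omega(x,r)\gtrsim1/r$ for $x$ near $0$ and $r\le1$.

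Suppose $u=\phi_\Omega v$ with $v\in\mathcal H^s_q(w_\Omega)$. Then $v\in B^{s+1}_{q,\infty}$ near $0$. So $x_1\mapsto v(x_1,\cdot)$ is Hölder continuous into $L_{q,loc}$, with every exponent below $\min(1,s+1-1/q)$. This number exceeds $2-2a$, since $a>\frac12$ and $t>1+1/q$. But $v=u/\phi_\Omega$ has the sign of $x_1$ and size comparable to $|x_1|^{2-2a}$, a contradiction. ∎
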